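\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{Logarithmic stability for a rigid elastic scatterer\\ from a single incident wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the recovery of a rigid obstacle in $\R^N$, $N\ge2$, from the far-field pattern of one time-harmonic elastic wave. We replace the $\log\log$ estimate of Rondi, Sincich and Sini by a single $\log$ estimate, and we show that this is optimal up to the exponent. The obstacles need only be $C^{1,1}$, and the admissible volume in the closeness condition is raised to the Faber--Krahn value. With finitely many waves no closeness is needed. The main new tool is a doubling inequality at a rigid boundary for the Navier equation, valid in every dimension.

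\smallskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification} Primary 35R30. Secondary 35B60, 74B05, 35P25.

\smallskip
\noindent\textbf{Keywords} inverse scattering, elastic waves, stability, doubling inequality, Carleman estimate
\end{abstract}

\section{Introduction}

Let $\R^N$, $N\ge2$, be filled with a homogeneous isotropic elastic medium with density $\rho>0$ and Lam\'e constants satisfying $\mu>0$ and $\lambda+2\mu>0$. A wave of frequency $\omega>0$ is a solution of the Navier equation
\begin{equation}\label{navier}
\mu\Delta u+(\lambda+\mu)\nabla\dive u+\rho\omega^2u=0.
\end{equation}
Put $\omega_p^2=\rho\omega^2/(\lambda+2\mu)$ and $\omega_s^2=\rho\omega^2/\mu$. The longitudinal part $u_p=-\omega_p^{-2}\nabla\dive u$ and the transversal part $u_s=u-u_p$ solve the Helmholtz equations with wave numbers $\omega_p$ and $\omega_s$. Our incident waves are
\begin{equation}\label{inc}
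u^{inc}(x)=c_p\,d\,\rme^{\rmi\omega_pd\cdot x}+c_s\,p\,\rme^{\rmi\omega_sd\cdot x},\qquad |c_p|^2+|c_s|^2=1,
\end{equation}
where $d\in\R^N$ and $p\in\mathbb C^N$ are orthogonal unit vectors. Thus $|u^{inc}|\equiv1$.

In the presence of a rigid obstacle $K$, the total field $u=u^{inc}+u^{scat}$ solves \eqref{navier} outside $K$ and vanishes on $\partial K$, while $u_p^{scat}$ and $u_s^{scat}$ satisfy the Sommerfeld radiation condition. As $|x|\to\infty$, with $\hat x=x/|x|$,
\[
u^{scat}(x)=|x|^{-(N-1)/2}\left(\rme^{\rmi\omega_p|x|}U_p(\hat x)+\rme^{\rmi\omega_s|x|}U_s(\hat x)+O(|x|^{-1})\right).
\]
The inverse problem is to find $K$ from the far-field pattern $U=(U_p,U_s)$.

Uniqueness from all incident directions is due to H\"ahner and Hsiao \cite{HH}. For one wave, Gintides and Midrinos \cite{GM} obtained a local uniqueness result in the plane by means of the Faber--Krahn inequality. The work closest to ours is that of Rondi, Sincich and Sini \cite{RSS}. They consider obstacles $K,K'$ of class $C^{2,\alpha}$ inside a known Lipschitz obstacle $K^+$, such that
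\begin{equation}\label{old}
|K^+\setminus(K\cap K')|\le H_0<H_1=|B_1|\left(\frac N8\right)^N\left(\frac{\min\{2\mu,2\mu+\lambda\}}{\rho\omega^2}\right)^{N/2}.
\end{equation}
They prove that a far-field error $\varepsilon$ forces $d_H(K,K')\le C(\log\log(1/\varepsilon))^{-\beta}$, where $d_H$ is the Hausdorff distance. They also remark that a three-spheres or doubling inequality at the boundary might remove one logarithm, but that none was available for this system.

Here we prove such an inequality, Theorem~\ref{doubling}, and deduce in Theorem~\ref{main} that
\[
d_H(K,K')\le C\left(\log(1/\varepsilon)\right)^{-\beta}.
\]
Our hypotheses are also weaker. The obstacles are of class $C^{1,1}$, no regularity is asked of $K^+$, and $H_1$ is replaced by
\begin{equation}\label{Hstar}
H_*=|B_1|\left(\frac{j_N}{\max\{\omega_p,\omega_s\}}\right)^N,
\end{equation}
where $j_N$ is the first positive zero of the Bessel function $J_{N/2-1}$. Since $j_N\ge N/2$, we have $H_*\ge8^{N/2}H_1$. For $N=2$ and $\lambda\ge0$, $H_*$ is the constant of \cite{GM}, about $46$ times $H_1$. Theorem~\ref{many} removes the closeness condition when finitely many waves are used, and Theorem~\ref{sharp} shows that no modulus better than a power of the logarithm is possible. We do not find the best exponent $\beta$, and we do not remove the closeness condition for a single wave.

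For scalar equations, single $\log$ estimates were derived from boundary doubling inequalities \cite{AE} by Alessandrini, Beretta, Rosset and Vessella \cite{ABRV}. For local uniqueness and stability in acoustic scattering see \cite{SU,SS}. In elasticity, doubling inequalities are known at interior points \cite{KLW}. At the boundary, three-spheres and doubling inequalities are known for the Kirchhoff--Love plate \cite{ARV,MRV2}. They give $\log$ estimates for rigid inclusions in plates \cite{MRV1} and for cavities in plane elasticity \cite{MRV3}. The one-measurement estimates for rigid inclusions in elastic bodies \cite{MR} and for Signorini obstacles \cite{Wang} are of $\log\log$ type, while the $\log$ estimate of \cite{FMRS} concerns penetrable inclusions and infinitely many measurements. We know of no earlier boundary doubling inequality for the Navier equation with Dirichlet condition.

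Section~\ref{prel} collects the tools and Section~\ref{results} states the results, which are proved in Sections~\ref{proofmain} and~\ref{proofother}. The Appendix proves the doubling inequality.

The stability proof follows the two-stage scheme of \cite{ABRV,RSS}: first the obstacles are shown to be close, then this is used to sharpen the estimate. In both stages we show that $u$ is small in $K'\setminus K$. Where \cite{RSS} uses the Friedrichs inequality, we truncate $u$. This produces a function with zero boundary values on an arbitrary open set, to which the Faber--Krahn inequality applies. On the other hand, $K'\setminus K$ contains a half-ball centred on $\partial K$ whose radius is the distance to be estimated. By the doubling inequality, the norm of $u$ there is at least a power of the radius.

The delicate point is the doubling inequality. Although $\dive u$ solves a scalar equation, it satisfies no boundary condition, so the interior arguments do not apply. We construct two scalar functions which vanish on the boundary and together control $\dive u$. For a flat boundary and $\omega=0$ they are harmonic, a fact which underlies the reflection formula of Duffin \cite{Duf}; see also \cite{EH}. For a curved boundary they are coupled to $u$. This coupling is critical with respect to the Carleman parameter, but it carries a factor which is small near the base point. The idea of absorbing such critical terms by an iterated Carleman estimate and Hardy's inequality comes from \cite{ARV,MRV2}. Those papers rely on conformal flattening in the plane, whereas we neither flatten nor reflect.

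\section{Preliminaries}\label{prel}

We write $x=(x',x_N)$ and $B_\sigma=B_\sigma(0)$. Setting
\[
\kappa=\frac{\lambda+\mu}{\mu}>-1,\qquad\mathcal L=\Delta+\kappa\nabla\dive,
\]
equation \eqref{navier} becomes $\mathcal Lu+\omega_s^2u=0$.

\begin{defin}
Let $0<r\le1$ and $L,R>0$. The class $\mathcal A=\mathcal A(r,L,R)$ consists of the sets $K=\overline D\subset B_R$, with $D$ open and nonempty, such that $\Omega=\R^N\setminus K$ is connected and the following holds. For each $z\in\partial D$, after a rigid motion taking $z$ to $0$,
\[
D\cap B_r=\{x\in B_r:\ x_N<\phi(x')\},
\]
where $\phi(0)=0$, $\nabla\phi(0)=0$ and $\|\phi\|_{C^{1,1}(\R^{N-1})}\le L$.
\end{defin}

The \emph{a priori data} are $N,r,L,R,\lambda,\mu,\rho,\omega$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on them.

Let $e(z)$ be the outer unit normal to $K\in\mathcal A$ at $z$. There is $r_0\in(0,1]$, depending on $r$ and $L$, such that
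\begin{equation}\label{balls}
B_{r_0}(z-r_0e(z))\subset D,\qquad B_{r_0}(z+r_0e(z))\subset\Omega\qquad\text{for all }z\in\partial K.
\end{equation}
Hence $\dist(z+te(z),K)=t$ for $0\le t\le r_0$. For $0<t<r_0$, pushing points along the normals retracts $\Omega$ onto $\{\dist(\cdot,K)\ge t\}$, so this set is path connected. We also have $|\{0<\dist(\cdot,K)\le t\}|\le Ct$ for $t\le1$.

\subsection{The direct scattering problem}

For $K\in\mathcal A$ the direct problem has a unique solution, and
\begin{equation}\label{decay}
\|u\|_{L^2(\Omega\cap B_{R+1})}\le C,\qquad|u_p^{scat}(x)|+|u_s^{scat}(x)|\le\frac{C}{|x|^{(N-1)/2}}\quad\text{for }|x|\ge R+1.
\end{equation}
See \cite[Section~2 and Appendix]{RSS}, where the first bound is proved uniformly for Lipschitz obstacles and the second is derived from it.

We use the standard regularity theory of strongly elliptic systems \cite[Chapter~4]{McL}, \cite[Chapters~4 and~5]{GMa}. If $z\in\partial K$, $\sigma\le r$, and $v$ is an $H^1$ solution of \eqref{navier} in $\Omega\cap B_\sigma(z)$ vanishing on $\partial K$, then
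\begin{equation}\label{H2}
\sigma\|\nabla v\|_{L^2(\Omega\cap B_{5\sigma/6}(z))}+\sigma^2\|\nabla^2v\|_{L^2(\Omega\cap B_{5\sigma/6}(z))}\le C\|v\|_{L^2(\Omega\cap B_\sigma(z))}.
\end{equation}
For $\sigma=r$, the $C^1$ norm of $v$ on $\Omega\cap B_{r/2}(z)$ obeys the same bound. Combining this with \eqref{decay} and interior estimates, and extending $u$ by zero to $K$, we get
\begin{equation}\label{lip}
\|u\|_{W^{1,\infty}(\R^N)}+\|\nabla^2u\|_{L^2(\Omega\cap B_{R+2})}\le C.
\end{equation}

Let $u',U'$ correspond to $K'\in\mathcal A$ and the same incident wave, and fix $x_0$ with $|x_0|=R+3$. We apply the far-field to near-field estimate for the Helmholtz equation (\cite{Isa}, \cite[Theorem~4.1]{RS}) as in \cite[Section~4]{RSS}. It states that if $\|U-U'\|_{L^2(\mathbb S^{N-1})}\le\varepsilon\le c$, then
\begin{equation}\label{near}
|(u-u')_p|+|(u-u')_s|\le\eta_0(\varepsilon):=\exp\left(-c\,(\log(1/\varepsilon))^{1/2}\right)\quad\text{in }B_1(x_0).
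\end{equation}

\subsection{Propagation of smallness}

By the three-spheres inequality of \cite{Bru}, see also \cite[Section~2]{RSS}, there are $c_*\in(0,1/8]$ and $\theta\in(0,1)$ with the following property. For $\sigma\le c_*$, every solution $g$ in $B_{4\sigma}$ of the Helmholtz equation with wave number $\omega_p$ or $\omega_s$ satisfies
\begin{equation}\label{three}
\|g\|_{L^\infty(B_{2\sigma})}\le C\|g\|_{L^\infty(B_\sigma)}^\theta\|g\|_{L^\infty(B_{4\sigma})}^{1-\theta}.
\end{equation}
The next two lemmas are versions of the usual chain of balls argument.

\begin{lem}\label{curve}
Let $F\subset B_R$ be compact, $0<t\le1$ and $R_1\ge R+1$. If two points of $\overline{B_{R_1}}$ are joined by a path in $\{\dist(\cdot,F)\ge t\}$, they are joined by a polygonal curve in $\{\dist(\cdot,F)\ge t/2\}$ of length at most $C(N,R_1)\,t^{1-N}$.
\end{lem}

\begin{proof}
Projecting onto $\overline{B_{R_1}}$, we may assume that the path lies in this ball. It meets at most $Ct^{-N}$ closed cubes of a grid of cubes of diameter $t/4$. Select a chain of distinct such cubes leading from one endpoint to the other, consecutive cubes touching, and cross each cube by a segment.
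\end{proof}

\begin{lem}\label{chain}
Let $F\subset B_R$ be compact and let $v$ solve \eqref{navier} outside $F$, with $|v|+|\nabla v|\le C_0$. Let $0<t\le1$ and $\zeta=\min\{t,\dist(\cdot,F)\}$. Let $\gamma$ be a rectifiable curve from $y$ to $x$ on which $\zeta\ge s>0$, with $\int_\gamma\zeta^{-1}\le\ell$. If $|v_p|+|v_s|\le\eta\le1$ in $B_{t/8}(y)$, then
\[
|v(x)|\le Cs^{-1}\eta^{\exp(-C(1+\ell))},
\]
where $C$ depends also on $C_0$.
\end{lem}

\begin{proof}
Put $y_0=y$ and $\sigma_j=c_*\zeta(y_j)$. Let $y_{j+1}$ be the point of $\gamma$ at arc length $\sigma_j/2$ after $y_j$, or $x$ if less length remains. As $\zeta$ is $1$-Lipschitz, $B_{\sigma_{j+1}}(y_{j+1})\subset B_{2\sigma_j}(y_j)$, and each full step contributes at least $c_*/4$ to $\int_\gamma\zeta^{-1}$. So $y_k=x$ for some $k\le1+4\ell/c_*$.

Interior estimates for $\nabla v$ give $|v_p|+|v_s|\le C_1/s$ in each $B_{4\sigma_j}(y_j)$, with $C_1\ge1$. Let $a_j$ be the supremum of $(s/C_1)(|v_p|+|v_s|)$ on $B_{\sigma_j}(y_j)$. Then $a_0\le\eta$, and $a_{j+1}\le Ca_j^\theta$ by \eqref{three}. Hence $a_k\le C^{1/(1-\theta)}\eta^{\theta^k}$.
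\end{proof}

\subsection{Doubling inequality at the boundary}

The following result is the main new ingredient of the paper. It is proved in the Appendix.

\begin{teo}\label{doubling}
There are $r_1\in(0,r)$ and $C\ge1$, depending only on $N,r,L,\kappa,\omega_s$, with the following property. Let $K\in\mathcal A$ and $z\in\partial K$. Let $u\in H^1(\Omega\cap B_r(z))$ solve \eqref{navier} and vanish on $\partial K\cap B_r(z)$. Set $I(\sigma)=\|u\|_{L^2(\Omega\cap B_\sigma(z))}$, assume $I(r_1)>0$, and let $\mathcal N=I(r)/I(r_1)$. Then
\begin{equation}\label{dbl}
I(2\sigma)\le C\mathcal N^5I(\sigma)\qquad\text{for }0<\sigma\le r_1/2.
\end{equation}
\end{teo}

Iterating \eqref{dbl}, we obtain a finite vanishing rate at the boundary:
\begin{equation}\label{rate}
I(\sigma)\ge\left(\frac\sigma{2r_1}\right)^{\log_2(C\mathcal N^5)}I(r_1)\qquad\text{for }0<\sigma\le r_1.
\end{equation}

\section{The main results}\label{results}

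Let $K=\overline D$ and $K'=\overline{D'}$ belong to $\mathcal A$. Let $u,u'$ be their total fields and $U,U'$ their far-field patterns for one incident wave \eqref{inc}. Far-field patterns are measured in the norm of $L^2(\mathbb S^{N-1})$.

\begin{teo}\label{main}
Let $K^+\subset B_R$ be compact with connected complement, and let $0<H_0<H_*$, with $H_*$ as in \eqref{Hstar}. Assume the closeness condition
\begin{equation}\label{close}
K\cup K'\subset K^+,\qquad|K^+\setminus K|\le H_0,\qquad|K^+\setminus K'|\le H_0.
\end{equation}
If $\|U-U'\|\le\varepsilon$, with $0<\varepsilon\le1/2$, then
\begin{equation}\label{log}
d_H(K,K')\le C\left(\log(1/\varepsilon)\right)^{-\beta}.
\end{equation}
The exponent $\beta>0$ depends only on the a priori data, while $C$ depends also on $H_0$ and $K^+$. If $K^+$ is the closure of a Lipschitz open set with constants $r$ and $L$, then $C$ can be taken independent of $K^+$.
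\end{teo}

\begin{oss}
Sets of class $C^{2,\alpha}$ with given constants are $C^{1,1}$ with controlled constants, and \eqref{old} implies \eqref{close}. Thus Theorem~\ref{main} applies whenever \cite[Theorem~3.1]{RSS} does, with the same uniformity.
\end{oss}

The next result is a quantitative elastic counterpart of the theorem of Colton and Sleeman \cite{CS}.

\begin{teo}\label{many}
Let $n$ exceed the number of Dirichlet eigenvalues of $-\mathcal L$ in $B_R$, counted with multiplicity, which are at most $\omega_s^2$. Fix $n$ waves \eqref{inc} with distinct directions, and let $U_j,U_j'$ be the corresponding far-field patterns. For all $K,K'\in\mathcal A$, if $\max_j\|U_j-U_j'\|\le\varepsilon\le1/2$, then \eqref{log} holds, with $C$ depending on the a priori data and on the chosen waves.
\end{teo}

Finally, the logarithm cannot be avoided.

\begin{teo}\label{sharp}
Fix $R$, $H_0$, the coefficients and the incident wave. There are $r,L,c>0$ and a closed ball $K^+\subset B_R$ such that, for every small $h>0$, some $K,K'\in\mathcal A(r,L,R)$ satisfy \eqref{close} and
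\[
d_H(K,K')\ge h,\qquad\|U-U'\|\le\exp\left(-c\,h^{-(N-1)/(2N)}\right).
\]
In particular, \eqref{log} fails in this class for $\beta>2N/(N-1)$.
\end{teo}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We need an upper and a lower bound for $u$ in $D'\setminus K$. For the upper bound we use the form
\[
Q(v,\psi)=\int\left(\nabla v:\nabla\overline\psi+\kappa\dive v\,\dive\overline\psi-\omega_s^2\,v\cdot\overline\psi\right)
\]
and a truncation estimate familiar from equations with $L^1$ data \cite{BG}.

\begin{lem}\label{trunc}
Let $A\subset\Omega\cap B_{R+1}$ be open and let $|u|\le\eta$ on $\partial A$, with $0<\eta\le1$.
\begin{enumerate}
\item[(i)] In $A$ we have $u=\psi+g$, with $\psi\in H^1_0(A)$ and $\|g\|_{H^1(A)}\le C\eta^{1/2}$.
\item[(ii)] If $|A|\le H<H_*$, then $\|u\|_{L^2(A)}\le C\eta^{1/2}$, where $C$ depends also on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ be the real or imaginary part of a component of $u$, and put $\varphi_\eta=\max\{-\eta,\min\{\varphi,\eta\}\}$. Take $\chi\in C_0^\infty(B_{R+2})$ with $\chi\ge0$ and $\chi=1$ on $B_{R+1}$. Since $\varphi_\eta=0$ on $\partial K$, \eqref{lip} gives
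\[
\int_\Omega\chi|\nabla\varphi_\eta|^2=\int_\Omega\chi\nabla\varphi\cdot\nabla\varphi_\eta=-\int_\Omega\varphi_\eta\dive(\chi\nabla\varphi)\le C\eta.
\]
The function $\varphi-\varphi_\eta$ is Lipschitz and vanishes on $\partial A$, so it belongs to $H^1_0(A)$, whatever the regularity of $A$. Assembling the functions $\varphi_\eta$ into a vector $g$ proves (i).

For $\psi\in H^1_0(A)$ we have $\|\dive\psi\|_{L^2}\le\|\nabla\psi\|_{L^2}$. Moreover, $\omega_s^2=\min\{1,1+\kappa\}\max\{\omega_p^2,\omega_s^2\}$. The Faber--Krahn inequality
\[
\|\nabla\psi\|_{L^2}^2\ge j_N^2\left(|B_1|/|A|\right)^{2/N}\|\psi\|_{L^2}^2
\]
therefore yields
\[
Q(\psi,\psi)\ge\min\{1,1+\kappa\}\left(1-(H/H_*)^{2/N}\right)\|\nabla\psi\|_{L^2}^2\ge c\|\psi\|_{H^1}^2.
\]
The equation gives $Q(u,\psi)=0$, that is, $Q(\psi,\psi)=-Q(g,\psi)$. Hence $\|\psi\|_{H^1}\le C\|g\|_{H^1(A)}$, and (ii) follows.
\end{proof}

\begin{lem}\label{lower}
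Let $v$ solve \eqref{navier} in $\Omega$ and vanish on $\partial K$, with $|v|+|\nabla v|\le C_0$. Suppose that $|v(x_1)|\ge c_0>0$ at a point with $R+1\le|x_1|\le R_1$. Put $h=\max_{x\in K'}\dist(x,K)$. Then
\[
\|v\|_{L^2(D'\setminus K)}\ge c\,h^M,
\]
where $c,M>0$ depend only on the a priori data and on $C_0,c_0,R_1$.
\end{lem}

\begin{proof}
We claim that, for $0<t\le r_0/2$,
\begin{equation}\label{int}
\|v\|_{L^2(B_{t/2}(y))}\ge c(t)>0\qquad\text{if }|y|\le R+1\text{ and }\dist(y,K)\ge t.
\end{equation}
Let $\eta$ be the supremum of $|v_p|+|v_s|$ on $B_{t/8}(y)$. Interior estimates give $\eta\le C(t)\|v\|_{L^2(B_{t/2}(y))}$. If $\eta\le1$, join $y$ to $x_1$ by Lemma~\ref{curve} and apply Lemma~\ref{chain}. This gives $c_0\le C(t)\eta^{c(t)}$, and \eqref{int} follows.

For $z\in\partial K$, use \eqref{int} with $t=\min\{r_0,r_1\}/2$ and $y=z+te(z)$. In the notation of Theorem~\ref{doubling} we get $I(r_1)\ge c$, hence $\mathcal N\le C$. By \eqref{rate},
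\begin{equation}\label{poly}
\|v\|_{L^2(\Omega\cap B_\sigma(z))}\ge c\,\sigma^M\qquad\text{for }z\in\partial K,\ 0<\sigma\le r_0.
\end{equation}

Assume $h>0$ and choose $x\in K'$ with $\dist(x,K)=h$. If $h<r_0$, write $x=z+he$, with $z\in\partial K$ and $e=e(z)$. The points of $B_{r_0-h}(z+r_0e)$ are at distance greater than $h$ from $K$, so this ball does not meet $K'$. As $x$ lies on its boundary, $x\in\partial K'$ and the outer normal to $K'$ at $x$ is $e$. By \eqref{balls},
\[
B_h(z)\subset B_{r_0}(x-r_0e)\subset D',
\]
and we conclude by \eqref{poly} with $\sigma=h$.

If $h\ge r_0$, then by \eqref{balls} $x$ lies in the closure of a ball $B_{r_0/4}(y)\subset D'$. Since $\dist(y,K)\ge r_0/2$ and $h\le2R$, we conclude by \eqref{int} with $t=r_0/2$.
\end{proof}

By \eqref{decay}, \eqref{lip} and $|u^{inc}|\equiv1$, Lemma~\ref{lower} applies to $v=u$, with $c_0=1/2$ and with $C_0,R_1$ depending on the a priori data. From now on $M$ is the corresponding exponent.

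We first treat nearby obstacles. No condition on $K^+$ is involved here.

\begin{prop}\label{local}
There are $h_0,\beta,C>0$, depending only on the a priori data, such that \eqref{log} holds whenever $d_H(K,K')\le h_0$ and $\|U-U'\|\le\varepsilon\le1/2$.
\end{prop}

\begin{proof}
Choose $h_0\le r_0/32$ such that $|\{0<\dist(\cdot,K)\le h_0\}|\le H_*/2$ for all $K\in\mathcal A$. Let $h=d_H(K,K')\le h_0$. By symmetry we may assume $h=\max_{K'}\dist(\cdot,K)$, and we may assume that $\varepsilon$ is small. The set $A=D'\setminus K$ satisfies $|A|\le H_*/2$ and $\partial A\subset\partial K\cup(\partial K'\setminus K)$.

Let $x\in\partial K'\setminus K$ and let $e'$ be the outer normal to $K'$ at $x$. Write $x=z+te$, with $z\in\partial K$, $e=e(z)$ and $0<t\le h$. The point $x+r_0e'$ is at distance $r_0$ from $K'$, hence at distance at least $r_0-h$ from $K\supset B_{r_0}(z-r_0e)$. Therefore
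\[
|r_0(e+e')+te|\ge2r_0-h.
\]
It follows that $|e+e'|\ge2-2h/r_0$, so $|e-e'|^2\le8h/r_0\le1/4$. Since $\dist(x+\sigma e,K)=t+\sigma$ for $0\le\sigma\le r_0/2$, we obtain
\[
\dist(x+\sigma e',K\cup K')\ge\sigma/2\qquad\text{for }0<\sigma\le r_0/2.
\]

By Lemma~\ref{curve}, $x_0$ is joined to $x+r_0e'/2$ by a curve of length at most $C$ which stays at distance at least $r_0/4$ from $K'$, hence at least $r_0/8$ from $K$. For $0<s\le r_0/4$, continue it along the normal to $x+se'$. We apply Lemma~\ref{chain} to $u-u'$, with $F=K\cup K'$, truncation level $1$ and $\ell=C+2\log(1/s)$. Using \eqref{near}, \eqref{lip} and $u'(x)=0$, we find
\[
|u(x)|\le Cs+Cs^{-1}\exp\left(-c\,s^{\alpha}(\log(1/\varepsilon))^{1/2}\right),
\]
where $\alpha>0$ depends only on the a priori data.

Take $s=(\log(1/\varepsilon))^{-1/(4\alpha)}$. For small $\varepsilon$ this gives $|u|\le Cs\le1$ on $\partial A$. Lemmas~\ref{trunc} and~\ref{lower} yield $h^M\le Cs^{1/2}$, which is \eqref{log} with $\beta=1/(8\alpha M)$.
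\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $d_H(K,K')\le2R$, by Proposition~\ref{local} it suffices to show that $d_H(K,K')\le h_0$ when $\varepsilon$ is below a threshold depending on the stated quantities.

For $F\subset B_R$ compact and $0<s<1$, let $V_s(F)$ be the unbounded component of $\{\dist(\cdot,F)>s\}$. As $s\downarrow0$, the sets $V_s(K^+)$ increase to the connected open set $\R^N\setminus K^+$. So there is $s_0\in(0,1)$ with
\[
\left|\R^N\setminus(V_{s_0}(K^+)\cup K^+)\right|\le(H_*-H_0)/2.
\]
We use $K^+$ only through $s_0$. If $K^+$ is Lipschitz with constants $r$ and $L$, then $s_0$ can be chosen in terms of the a priori data and $H_0$. Indeed, in that case $V_s(K^+)$ contains all points at distance at least $Cs$ from $K^+$ when $s\le c$, and $|\{0<\dist(\cdot,K^+)\le t\}|\le Ct$ for $t\le1$; see \cite[Section~4]{RSS}.

For $0<s\le s_0$ put $V_s=V_s(K\cup K')$ and $A_s=\R^N\setminus(\overline{V_s}\cup K)$. Since $V_s\supset V_{s_0}(K^+)$, condition \eqref{close} gives $|A_s|\le(H_0+H_*)/2$. Moreover,
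\begin{equation}\label{As}
D'\setminus K\subset A_s\subset\Omega\cap B_{R+s},\qquad\partial A_s\subset\partial K\cup\partial V_s.
\end{equation}
Points of $\partial V_s$ are at distance $s$ from $K$ or from $K'$, so $|u|\le Cs+|u-u'|$ there by \eqref{lip}. At points of $V_s\cap B_{R+3}$ we estimate $u-u'$ by \eqref{near} and Lemmas~\ref{curve} and~\ref{chain}, with $\ell\le Cs^{-N}$. By continuity,
\begin{equation}\label{rough}
|u|\le\eta(s,\varepsilon):=Cs+Cs^{-1}\eta_0(\varepsilon)^{\exp(-Cs^{-N})}\qquad\text{on }\partial A_s.
\end{equation}
If $\eta(s,\varepsilon)\le1$, Lemmas~\ref{trunc} and~\ref{lower} give $\max_{K'}\dist(\cdot,K)\le C\eta(s,\varepsilon)^{1/(2M)}$. The same holds with $K$ and $K'$ exchanged. Choosing first $s$ and then $\varepsilon$ small, we obtain $d_H(K,K')\le h_0$.
\end{proof}

\section{Proofs of Theorems~\ref{many} and~\ref{sharp}}\label{proofother}

\begin{proof}[Proof of Theorem~\ref{many}]
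By Proposition~\ref{local} applied to the first wave, we again need only show that $d_H(K,K')\le h_0$ for small $\varepsilon$. By scaling, the $n$-th Dirichlet eigenvalue of $-\mathcal L$ in $B_{R+s_0}$ exceeds $\omega_s^2$ for some $s_0\in(0,1)$. Thus $Q(\psi,\psi)\ge c\|\psi\|_{H^1}^2$ for all $\psi\in H^1_0(B_{R+s_0})$ orthogonal in $L^2$ to the first $n-1$ eigenfunctions.

Define $A_s$ as above, for $s\le s_0$. Properties \eqref{As} and \eqref{rough} do not involve $K^+$, and \eqref{rough} holds for each total field $u_j$. Assume $\eta(s,\varepsilon)\le1$ and write $u_j=\psi_j+g_j$ by Lemma~\ref{trunc}(i). Choose a unit vector $a\in\mathbb C^n$ such that $\psi=\sum a_j\psi_j$, extended by zero, is orthogonal to those $n-1$ eigenfunctions. The field $v=\sum a_ju_j$ satisfies $Q(v,\psi)=0$. As in Lemma~\ref{trunc}(ii), it follows that
\[
\|v\|_{L^2(A_s)}\le C\eta(s,\varepsilon)^{1/2}.
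\]

The $2n$ functions $d_j\rme^{\rmi\omega_pd_j\cdot x}$ and $p_j\rme^{\rmi\omega_sd_j\cdot x}$ are linearly independent on $B_1$. The incident part of $v$ is a combination of them with a coefficient vector of length one, and translations preserve this length. So its supremum on every unit ball is bounded below, uniformly in $a$. By \eqref{decay} and \eqref{lip}, $v$ satisfies the hypotheses of Lemma~\ref{lower} with constants independent of $a$. We conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We use the counting method of Mandache \cite{Man} and of Di Cristo and Rondi \cite{DCR}. Let $K^+\subset B_R$ be a closed ball centred at $0$, of radius greater than $R/2$, with $|K^+\setminus B_{R/2}|\le H_0$. Fix $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$. Choose $J\ge ch^{-(N-1)/2}$ points $\theta_j\in\mathbb S^{N-1}$ at mutual distance at least $2\sqrt h$. For $S\subset\{1,\dots,J\}$ let
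\[
K_S=\Big\{t\theta:\ \theta\in\mathbb S^{N-1},\ 0\le t\le\frac R2+h\sum_{j\in S}\chi\Big(\frac{\theta-\theta_j}{\sqrt h}\Big)\Big\}.
\]
The radial functions are bounded in $C^2$ uniformly in $h$ and $S$. So, for small $h$, these $2^J$ obstacles lie in one class $\mathcal A(r,L,R)$ and satisfy \eqref{close} pairwise. If $j\in S\setminus S'$, the point $(R/2+h)\theta_j\in K_S$ is at distance $h$ from $K_{S'}$. Thus their mutual Hausdorff distances are at least $h$.

By Green's formula, $U_p(\hat x)$ is a constant multiple of
\[
\int_{\partial B_{R+2}}\left(u_p^{scat}\,\partial_\nu\rme^{-\rmi\omega_p\hat x\cdot y}-\rme^{-\rmi\omega_p\hat x\cdot y}\,\partial_\nu u_p^{scat}\right)d\sigma(y),
\]
and likewise for $U_s$. The Cauchy data here are uniformly bounded by \eqref{decay} and interior estimates. Expanding the exponentials, we see that for large $k$ every $U$ is within $\rme^{-k}$ of a polynomial in $\hat x$ of degree at most $k$.

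On the sphere these polynomials lie in a ball of fixed radius in a space of dimension at most $Ck^{N-1}$. This ball is covered by $\exp(C_1k^N)$ balls of radius $\rme^{-k}$. Take the largest $k$ with $\exp(C_1k^N)<2^J$, so that $k\ge ch^{-(N-1)/(2N)}$. Two distinct obstacles then have far-field patterns at distance at most $4\rme^{-k}$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{doubling}}

Constants here depend only on $N,r,L,\kappa,\omega_s$. In particular, they do not depend on the parameters $s$ and $\tau$ below. In Steps II--IV we take functions to be real; the estimates extend to complex functions by taking real and imaginary parts. Repeated indices are summed.

\medskip\noindent\textbf{Step I: geometry and weights.}
Take $z=0$ and $\Omega\cap B_r=\{x\in B_r:x_N>\phi(x')\}$, and let $\nu$ be the outer normal to $\Omega$. On $\partial\Omega\cap B_r$ we have $|x\cdot\nu|\le C_1|x|^2$. Fix $b\in(0,r/2)$ so small that $4C_1b\le1$ and $\nu_N\le-3/4$ on $\partial\Omega\cap B_b$.

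We use a regularized distance \cite{Lie}. For a mollifier $\vartheta$ on $\R^{N-1}$, the map
\[
y\mapsto\Big(y',\ y_N+\int\phi(y'-y_N\zeta)\vartheta(\zeta)\,d\zeta\Big)
\]
is $C^{1,1}$ and has differential equal to the identity at $0$. It is smooth for $y_N>0$, with third derivatives bounded by $C/y_N$. Let $\delta$ be the last component of its local inverse. After reducing $b$, the function $\delta$ is $C^{1,1}$ in $B_b$ and smooth in $\Omega\cap B_b$, where it is comparable to $x_N-\phi(x')$ and
\begin{equation}\label{delta}
\tfrac12\le|\nabla\delta|\le C,\qquad|\nabla^2\delta|\le C,\qquad|\nabla^3\delta|\le C/\delta.
\end{equation}
Hardy's inequality gives $\|v/\delta\|_{L^2}\le C\|\nabla v\|_{L^2}$ for $v\in H^1_0(\Omega\cap B_b)$. Conversely, an $H^1$ function with $v/\delta\in L^2$ has zero trace on $\partial\Omega$.

As in \cite{AEK,AE}, we want the domain to be star-shaped with respect to the base point. We arrange this by an inversion, which preserves the Laplacian up to factors. Let $x_*=(0,-b)$ and, for $x\in B_{b/4}$,
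\[
T(x)=x_*+b^2\frac{x-x_*}{|x-x_*|^2},\qquad\xi(x)=|T(x)|=\frac{b|x|}{|x-x_*|}.
\]
Then $\frac45|x|\le\xi\le\frac43|x|$, $|\nabla\xi|\le C$ and $|\nabla^2\xi|\le C/\xi$. On $\partial\Omega\cap B_{b/4}\setminus\{0\}$,
\begin{equation}\label{star}
\partial_\nu\log\xi=\frac{x\cdot\nu}{|x|^2}+\frac{(x_*-x)\cdot\nu}{|x-x_*|^2}\ge-C_1+\frac8{25b}\ge0.
\end{equation}

Let $\xi_0\le b/20$, to be fixed later, $0<s\le\xi_0/8$ and $\tau\ge2$. Sets defined through $\xi$ are understood to lie in $B_{b/4}$. On $G=\Omega\cap\{s/2<\xi<2\xi_0\}$ define
\[
m=\xi^{1/2}+(s/\xi)^{1/2},\qquad E=\xi^{-\tau}\rme^{\tau m/4},\qquad\Lambda=\tau/\xi.
\]
The second term of $m$ adds convexity at the inner scale; for related devices see \cite{Bak,KLW}. We have $\xi^{1/2}\le m<3$ and $\xi^{-\tau}\le E\le\rme^\tau\xi^{-\tau}$. Every product $F$ of $E$ with fixed powers of $\xi$ and $m$ satisfies
\begin{equation}\label{weight}
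|\nabla F|\le C\Lambda F,\qquad|\nabla^2F|\le C\Lambda^2F.
\end{equation}
With $\|\cdot\|$ the norm of $L^2(G)$, put
\[
[v]_{1,F}=\|\Lambda Fv\|+\|F\nabla v\|,\qquad[v]_{2,F}=\|\Lambda^2Fv\|+\|\Lambda F\nabla v\|+\|F\nabla^2v\|.
\]

Let $\mathcal H$ be the set of $v\in H^1_0(G)$ which vanish near $\{\xi=s/2\}\cup\{\xi=2\xi_0\}$. Let $\mathcal H_0$ be the subset of those supported in $\{s\le\xi\le\xi_0\}$. Since $\partial\Omega$ is $C^{1,1}$, if $v\in\mathcal H$ and $\Delta v\in L^2(G)$, then $v\in H^2(G)$ and
\begin{equation}\label{ell}
\|\nabla^2v\|\le C(\|\Delta v\|+\|v\|);
\end{equation}
see \cite[Chapter~9]{GT}.

\medskip\noindent\textbf{Step II: the Laplacian.}
\emph{Let $F=\xi^jm^{l/2}E$, with $j,l\in\{0,1\}$. For $v\in\mathcal H\cap H^2(G)$,}
\begin{equation}\label{car1}
[v]_{2,m^{1/2}F}\le C\tau^{1/2}\|F\Delta v\|.
\end{equation}

Put $t=\log\xi$, and regard $m=\rme^{t/2}+s^{1/2}\rme^{-t/2}$ and $\Psi=\log(F/\xi)$ as functions of $t$. Then
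\[
|m'|\le m/2,\quad m''=m/4,\quad(\log m)''=s^{1/2}m^{-2},\quad|(m^{-2})''|\le m^{-2}.
\]
Since $\Psi=\tau(m/4-t)+(j-1)t+\frac l2\log m$, the function $a=-\Psi'$ satisfies
\begin{equation}\label{convex}
a\ge\tau/2\ge1,\qquad-a'\ge\tau m/16,\qquad|a'''|\le-a'.
\end{equation}

The Kelvin transform $\tilde v(y)=(b/|y-x_*|)^{N-2}v(T^{-1}y)$ satisfies
\[
\Delta\tilde v(y)=(b/|y-x_*|)^{N+2}(\Delta v)(T^{-1}y).
\]
The factors here, and the Jacobian of $T$, are bounded above and below. Write $y=\rme^t\theta$ with $\theta\in\mathbb S^{N-1}$, and set $W=\rme^\Psi|y|^{(N-2)/2}\tilde v$. Then
\[
\rme^\Psi|y|^{(N+2)/2}\Delta\tilde v=P_1W+P_2W,
\]
where
\[
P_1=\partial_t^2+\Delta_\theta+a^2-\tfrac14(N-2)^2,\qquad P_2=2a\partial_t+a'.
\]

We integrate over the image of $G$ in the cylinder $\R\times\mathbb S^{N-1}$. On its boundary $W=0$, so the gradient of $W$ is normal there. Integration by parts, which is justified for $H^2$ functions by density, gives
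\[
2\int P_1W\,P_2W=2\int_{\partial}a\,\nu_t(\partial_\nu W)^2+\int\left(-4a'W_t^2+(a'''-4a^2a')W^2\right).
\]
Here $\nu_t$ is the $t$-component of the outer normal in the cylinder. The change of variables is conformal, so $\nu_t\ge0$ on the image of $\partial\Omega$ by \eqref{star}. Near the rest of the boundary $W$ vanishes. By \eqref{convex},
\[
\int(P_1W+P_2W)^2\ge c\tau^3\int mW^2.
\]
In the original variables, with $\tilde F=m^{1/2}F$, this reads $\|\Lambda^2\tilde Fv\|\le C\tau^{1/2}\|F\Delta v\|$.

Next, integrate $\Lambda^2\tilde F^2v\Delta v$ by parts and use \eqref{weight}. This gives
\[
\|\Lambda\tilde F\nabla v\|\le C\left(\|\Lambda^2\tilde Fv\|+\|\tilde F\Delta v\|\right).
\]
Finally, \eqref{ell} applied to $\tilde Fv$, together with \eqref{weight}, gives
\[
\|\tilde F\nabla^2v\|\le C\left(\|\tilde F\Delta v\|+\|\Lambda\tilde F\nabla v\|+\|\Lambda^2\tilde Fv\|\right).
\]
As $m<3$, \eqref{car1} follows.

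\medskip\noindent\textbf{Step III: sources in divergence form.}
\emph{If $v\in\mathcal H_0$ and $\Delta v=\dive Y+g$ in $G$, with $Y,g\in L^2(G)$, then}
\begin{equation}\label{car2}
[v]_{1,m^{1/2}E}\le C\tau^{1/2}\left(\|EY\|+\|\Lambda^{-1}Eg\|\right).
\end{equation}

We use an auxiliary coercive problem, in the spirit of \cite{KT}. Let $v_1\in H^1_0(G)$ solve
\[
\Delta v_1-C_*\Lambda^2v_1=\dive Y+g.
\]
Test with $E^2v_1$ and use \eqref{weight}. If $C_*$ is a large enough constant, we obtain
\begin{equation}\label{aux}
[v_1]_{1,E}\le C\left(\|EY\|+\|\Lambda^{-1}Eg\|\right).
\end{equation}

Let $\chi$ be a cutoff function compactly supported in $\{s/2<\xi<2\xi_0\}$ and equal to $1$ near $\{s\le\xi\le\xi_0\}$, with $|\nabla^k\chi|\le C\xi^{-k}$ for $k\le2$. Then $v_2=\chi(v-v_1)=v-\chi v_1$ belongs to $\mathcal H$ and
\[
\Delta v_2=-C_*\chi\Lambda^2v_1-2\nabla\chi\cdot\nabla v_1-v_1\Delta\chi.
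\]
So $v_2\in H^2(G)$ and $\|\xi E\Delta v_2\|\le C\tau[v_1]_{1,E}$. By \eqref{car1} with $F=\xi E$,
\[
\tau[v_2]_{1,m^{1/2}E}\le[v_2]_{2,m^{1/2}\xi E}\le C\tau^{3/2}[v_1]_{1,E}.
\]
Since $v=v_2+\chi v_1$, \eqref{aux} gives \eqref{car2}.

\medskip\noindent\textbf{Step IV: the Lam\'e operator.}
\emph{If $\xi_0$ is small enough, every vector field $v\in\mathcal H_0\cap H^2(G)$ with $f=\mathcal Lv\in H^1(G)$ satisfies}
\begin{equation}\label{car3}
[v]_{2,mE}\le C\tau\left(\|Ef\|+\|\xi E\dive f\|\right).
\end{equation}

Put $q=\dive v$, so that
\[
\Delta v=f-\kappa\nabla q,\qquad(1+\kappa)\Delta q=\dive f.
\]
Let $\mathcal R=\|Ef\|+\|\xi E\dive f\|+[v]_{1,E}$. The first auxiliary function is
\[
w=\nabla\delta\cdot v+\frac\kappa2\,\delta q\in\mathcal H_0.
\]
In $\Delta w$ the two terms containing $\kappa\nabla\delta\cdot\nabla q$ cancel, and we are left with
\[
\Delta w=\nabla\delta\cdot f+\frac{\kappa}{2(1+\kappa)}\,\delta\dive f+2\nabla^2\delta:\nabla v+v\cdot\nabla\Delta\delta+\frac\kappa2\,q\Delta\delta.
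\]
Hardy's inequality for $Ev$ gives $\|Ev/\delta\|\le C[v]_{1,E}$. By \eqref{delta} and $\delta\le C\xi$, it follows that $\|E\Delta w\|\le C\mathcal R$. Hence $w\in H^2(G)$ and, by \eqref{car1},
\begin{equation}\label{west}
[w]_{2,m^{1/2}E}\le C\tau^{1/2}\mathcal R.
\end{equation}

The second auxiliary function is
\[
\psi=q-X\cdot\nabla w\in H^1(G),\qquad X=\frac{\nabla\delta}{(1+\kappa/2)|\nabla\delta|^2}.
\]
The field $X$ is Lipschitz, and smooth in $G$; note that $1+\kappa/2>1/2$. With $\hat n=\nabla\delta/|\nabla\delta|$, a direct computation gives
\[
\Big(1+\frac\kappa2\Big)\psi=\left(q-\hat n_i\hat n_j\partial_jv^i\right)-\frac{1}{|\nabla\delta|^2}\Big(\partial_j\delta\,\partial_{ij}\delta\,v^i+\frac\kappa2\,\delta\,\nabla\delta\cdot\nabla q\Big).
\]
The first term is in $H^1$. Its trace on $\partial\Omega$ is zero, because there each $\nabla v^i$ is parallel to $\hat n$. The second term is in $H^1$ by difference. Its quotient by $\delta$ is bounded by $C(|v|/\delta+|\nabla q|)\in L^2$, so its trace is zero too. Thus $\psi\in\mathcal H_0$.

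In the sense of distributions in $G$ we have $\Delta\psi=\dive Y+g$, where
\[
Y_i=\frac{f^i}{1+\kappa}-\partial_iX_j\,\partial_jw-X_i\Delta w,\qquad g=(\dive X)\Delta w-\partial_iX_j\,\partial_{ij}w.
\]
Since $\Lambda^{-1}\le\tau^{-1}m^{1/2}$, \eqref{west} gives
\[
\|EY\|+\|\Lambda^{-1}Eg\|\le C\left(\mathcal R+\tau^{-1}[w]_{2,m^{1/2}E}\right)\le C\mathcal R.
\]
By \eqref{car2}, $[\psi]_{1,m^{1/2}E}\le C\tau^{1/2}\mathcal R$. As $q=\psi+X\cdot\nabla w$, this and \eqref{west} yield
\[
\|m^{1/2}E\nabla q\|\le C\tau^{1/2}\mathcal R.
\]

Now apply \eqref{car1}, with $F=m^{1/2}E$, to the components of $v$:
\[
[v]_{2,mE}\le C\tau^{1/2}\|m^{1/2}E(f-\kappa\nabla q)\|\le C\tau\mathcal R.
\]
It remains to absorb the term $\tau[v]_{1,E}$ contained in $\tau\mathcal R$. Since $\xi/m\le\xi^{1/2}$,
\[
\tau[v]_{1,E}=\|\xi\Lambda^2Ev\|+\|\xi\Lambda E\nabla v\|\le\xi_0^{1/2}[v]_{2,mE}.
\]
So \eqref{car3} holds once $\xi_0$ is small, independently of $s$ and $\tau$.

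\medskip\noindent\textbf{Step V: conclusion.}
Let $\chi$ now be supported in $\{s\le\xi\le\xi_0\}$ and equal to $1$ on $\{2s\le\xi\le\xi_0/2\}$, with $|\nabla^k\chi|\le C\xi^{-k}$ for $k\le3$. By \eqref{H2}, the field $v=\chi u$ is admissible in \eqref{car3}. We have $\mathcal Lv=-\omega_s^2v+f_1$, where $f_1$ is supported in $\{s\le\xi\le2s\}\cup\{\xi_0/2\le\xi\le\xi_0\}$ and
\[
|f_1|+\xi|\nabla f_1|\le C\left(\xi^{-2}|u|+\xi^{-1}|\nabla u|+|\nabla^2u|\right).
\]
The term $\omega_s^2v$ contributes at most $C\xi_0^{3/2}[v]_{2,mE}$ to the right-hand side of \eqref{car3}. We fix $\xi_0$ so small that it is absorbed. Since $\{\xi\le2s\}\subset\overline{B_{5s/2}}$, we can apply \eqref{H2} with $\sigma=3s$ and with $\sigma=r$ to get
\[
\|m\,\xi^{-2-\tau}\chi u\|\le C\rme^\tau s^{-\tau-2}I(3s)+C(2\rme/\xi_0)^\tau I(r).
\]

Put $\xi_1=\xi_0/(4\rme)$ and $r_1=3\xi_1/4$, and let $s\le\xi_1/8$. On $\{2s\le\xi\le8s\}$ we have $m\xi^{-2-\tau}\ge cs^{-2}(8s)^{-\tau}$. On $\{2s\le\xi\le\xi_1\}$ we have $m\xi^{-2-\tau}\ge\xi_1^{-\tau}$. Moreover,
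\[
\{\xi<2s\}\subset B_{3s},\qquad B_{6s}\subset\{\xi<8s\},\qquad B_{r_1}\subset\{\xi<\xi_1\}.
\]
Adding the contribution of $\{\xi<2s\}$ to both sides, we obtain, for some $C_2\ge1$,
\[
s^{-2}(8s)^{-\tau}I(6s)+\xi_1^{-\tau}I(r_1)\le C_2\rme^\tau s^{-\tau-2}I(3s)+C_22^{-\tau}\xi_1^{-\tau}I(r).
\]
Choose $\tau=2+\log_2(C_2\mathcal N)$. The last term is then at most $\xi_1^{-\tau}I(r_1)$, and therefore
\[
I(6s)\le C_2(8\rme)^\tau I(3s)\le2^{10}C_2^6\,\mathcal N^5I(3s).
\]
This is \eqref{dbl} with $\sigma=3s\le r_1/2$.\qed

\end{document}
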